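\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\titre}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\half}{\tfrac12}

\title[Ice maps of every genus]{Counting ice maps of every genus, or a path from three-colourings to Harer and Zagier's Euler characteristic.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{ice map} is a 4-regular map on a closed oriented surface, endowed with an orientation having two ingoing half-edges at each vertex. We count ice maps by size and genus, under the condition that their height function is well defined modulo an integer $k$ (the case $k=1$ is no condition). We obtain an exact formula in every genus, and deduce that the number of such rooted maps with $n$ vertices and genus $g$ is equivalent to
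$$\frac{12^g}{18}\,\gamma_g(k)\,(n\log n)^{2g-2}\,(4\sqrt3\,\pi)^{n+2-2g},$$
where $\gamma_g(k)$ is an explicit quadratic expression in Bernoulli numbers.

This extends to all genera the planar theorem of Bousquet-M\'elou and Elvey Price, and proves for these maps the genus expansion predicted by the $c=1$ string theory of Gross and Klebanov. For $k=3$ the objects counted are the properly 3-coloured quadrangulations, and $(2g-3)!\,\gamma_g(3)$ is the absolute value of the Euler characteristic of the moduli space of curves of genus $g\geq2$.
\end{abstract}

\maketitle

\section{Introduction.}\label{sec:intro}

We consider maps on orientable surfaces, decorated by a model of statistical mechanics. An \emph{ice map} is a 4-regular map with an orientation in which every vertex has two ingoing and two outgoing half-edges. Locally, such an orientation is the gradient of an integer height function on the faces. In positive genus the height may change along a non-contractible loop, and this change is the \emph{holonomy}. We denote by $a_{g,k}(n)$ the number of rooted ice maps of genus $g$ with $n$ vertices whose holonomy is divisible by $k$. Thus $k=1$ counts all ice maps, and $k=\infty$ those having a global height function. By duality, $k=3$ counts the properly 3-coloured quadrangulations.

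Our starting point is the work of Bernardi and Chapuy \cite{BCh} on \emph{covered maps}, which are maps decorated by a one-face spanning submap. They counted these in every genus, and found the asymptotic number $\frac{4}{\pi g!48^g}n^{3g-3}16^n$. The constant is explicit in $g$ because covered maps reduce to one-face maps, which are counted by the formula of Harer and Zagier \cite{HZ}. This is an exceptional situation. Already for undecorated maps the analogous constants \cite{BC} have no known closed form, and are computed by a non-linear recurrence (see \cite{LZ}).

In the language of physics, spanning trees and undecorated maps have central charges $c=-2$ and $c=0$. It has been expected since 1990 that closed forms reappear at the extreme value $c=1$. Gross and Klebanov \cite{GK} computed the genus expansion of the continuum $c=1$ theory on a circle. Distler and Vafa \cite{DV} observed that, for one particular radius, its coefficients are the orbifold Euler characteristics
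$$\chi(\mathcal M_g)=\frac{B_{2g}}{2g(2g-2)}\qquad(g\geq2)$$
of the moduli spaces of curves, for the sake of which Harer and Zagier had counted one-face maps. Kostov \cite{Ko} argued that this theory is the scaling limit of the six-vertex model on random maps, of which ice is the unweighted case. Our main result proves these predictions for ice maps. Define $\gamma_g(k)$ by
\begin{equation}\label{eq:gamma}
\sum_{g\geq0}\gamma_g(k)\,x^{2g}=\frac{x/2}{\sin(x/2)}\cdot\frac{3x/(2k)}{\sin\big(3x/(2k)\big)},
\end{equation}
where the second factor is $1$ if $k=\infty$.

\begin{thm}\label{thm:main}
For every $g\geq0$ and every $k\in\{1,2,\ldots\}\cup\{\infty\}$, as $n\to\infty$,
$$a_{g,k}(n)\sim\frac{12^g}{18}\,\gamma_g(k)\,(n\log n)^{2g-2}\,(4\sqrt3\,\pi)^{n+2-2g}.$$
\end{thm}

The series \eqref{eq:gamma} is the one of Gross and Klebanov for a circle whose radius is $k/3$ times the special radius. The special radius itself gives the following statement.

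\begin{cor}\label{cor:three}
For $g\geq2$, the number of properly 3-coloured rooted quadrangulations of genus $g$ with $n$ faces is equivalent to
$$\frac{12^g}{3\,(2g-3)!}\;|\chi(\mathcal M_g)|\;(n\log n)^{2g-2}\,(4\sqrt3\,\pi)^{n+2-2g}.$$
\end{cor}

Theorem~\ref{thm:main} comes from an exact enumeration. Theorem~\ref{thm:partitions} expresses the generating function of all genera as a sum over integer partitions, in terms of one continued fraction. Theorem~\ref{thm:genus} extracts from it a finite formula for each genus, in terms of elliptic integrals and quasimodular forms.

Let us now describe earlier work. The planar six-vertex model was solved with the methods of physics by Kostov \cite{Ko} and Zinn-Justin \cite{ZJ}. The case $g=0$ of Theorem~\ref{thm:main}, where $k$ plays no role, is due to Bousquet-M\'elou and Elvey Price \cite{BE}. Arbitrary vertex weights were then treated in the planar case by Elvey Price and Zinn-Justin \cite{EZ}, and a tree bijection for planar ice maps was found by Albenque, Duchi and Schabanel \cite{ADS}. For the related $O(n)$ loop model, topological recursion computes generating functions genus by genus \cite{BoE}. To our knowledge, the asymptotic number of ice maps was not known in any positive genus.

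Several of our tools are borrowed. The reduction to a one-dimensional integral operator is the standard treatment of matrix chains \cite{IZ}, and the free-fermion structure of the six-vertex model is due to Kostov \cite{Ko}. The expansion around a Fermi level follows the idea of Dijkgraaf \cite{Di}, and we control it with theorems of Bloch and Okounkov \cite{BO} and of Eskin and Okounkov \cite{EO}. We also use Dunham's form of the WKB method \cite{Du}, and the analytic properties of the planar series from \cite{BE,BCo}. What makes the proof possible is that, for ice, the integral operator commutes with a differential operator of order two. The symbol of the latter is a specialization of the conserved quantity found by Bouttier, Di Francesco and Guitter for labelled trees \cite{BDG}.

The plan is the following. Section~\ref{sec:def} fixes definitions and states the results that we quote. Section~\ref{sec:traces} encodes ice maps by traces of an operator. Section~\ref{sec:formula} gives the exact formulas, and Section~\ref{sec:cor} derives Theorem~\ref{thm:main} and its corollaries. Three propositions used on the way are proved in Section~\ref{sec:proofs}. Section~\ref{sec:duality} discusses a duality between values of $k$.

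\section{Definitions}\label{sec:def}

\titre{Ice maps.}
A \emph{map} is a connected graph, possibly with loops and multiple edges, cellularly embedded in a closed oriented surface and considered up to orientation preserving homeomorphism. An ice map of genus $g$ with $n\geq1$ vertices has $2n$ edges and $n+2-2g$ faces. It is \emph{rooted} if one edge is distinguished.

The \emph{holonomy} of a closed path of the dual map is the number of edges that it crosses from right to left, minus the number that it crosses from left to right. A \emph{height function modulo $k$} labels the faces by $\ZZ/k\ZZ$ so that the label on the left of each edge is one more than the label on its right. There are $k$ such functions if all holonomies are divisible by $k$, and none otherwise. For $k=\infty$ we require all holonomies to vanish. Note that $a_{g,k}(n)=a_{g,\infty}(n)$ as soon as $k>2n$.

We use indeterminates $t,u$ and put $\tau=tu$. Our generating functions are
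$$G_{g,k}(\tau)=\sum_{n\geq1}\frac{a_{g,k}(n)}{2n}\,\tau^{n+2-2g},\qquad
Z_k(t,u)=\exp\Big(k\sum_{g\geq0}t^{2g-2}G_{g,k}(tu)\Big),$$
the second one for finite $k$. The series $Z_k\in\QQ[u][[t]]$ counts possibly disconnected ice maps with a height function modulo $k$. The weight is $t$ per vertex and $u$ per face, divided by the number of automorphisms.

We define numbers $b_j>0$ and $\beta_j=(-1)^jb_j$ by
$$\frac{x/2}{\sin(x/2)}=\sum_{j\geq0}b_jx^{2j},\qquad\text{so that}\qquad\gamma_g(k)=\sum_{h+j=g}b_hb_j(3/k)^{2j}.$$

\titre{Partitions.}
The box in row $i$ and column $j$ of a partition $\lambda$ has \emph{content} $c(\square)=j-i$. For $r\geq1$ we put
$$p_r(\lambda)=\sum_{\square\in\lambda}\big[(c(\square)+\half)^r-(c(\square)-\half)^r\big]
=\sum_{i\geq1}\big[(\lambda_i-i+\half)^r-(-i+\half)^r\big].$$
In particular $p_1(\lambda)=|\lambda|$. We write $\langle p_{r_1}|\cdots|p_{r_s}\rangle_z$ for the joint cumulant of $p_{r_1},\ldots,p_{r_s}$ when $\lambda$ has weight proportional to $z^{|\lambda|}$. It is a power series in $z$.

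\begin{thm}[{\cite{BO}, \cite[Section 6]{EO}}]\label{thm:EO}
Each $\langle p_{r_1}|\cdots|p_{r_s}\rangle_z$ is a polynomial in the Eisenstein series $E_2(z),E_4(z),E_6(z)$. For $z=e^{-\eta}$ and $\eta\to0^+$,
$$\langle p_{r_1}|\cdots|p_{r_s}\rangle_z=O\big(\eta^{-1-r_1-\cdots-r_s}\big),\qquad
\langle p_{2j-1}\rangle_z\sim(2j-1)!\,b_j\,(2\pi/\eta)^{2j}.$$
Moreover $\langle p_{2j}\rangle_z=0$.
\end{thm}

By modularity, a polynomial in the Eisenstein series equals a polynomial in $1/\eta$, up to an error which is exponentially small in $\operatorname{Re}(1/\eta)$ when $\arg\eta\to0$. Hence these estimates remain valid for complex $\eta\to0$ with $\arg\eta\to0$.

\titre{The planar series.}
Let $R(\tau)=\tau-3\tau^2-12\tau^3-\cdots$ be the compositional inverse of
\begin{equation}\label{eq:A0}
A_0(e)=\sum_{m\geq0}\frac1{m+1}\binom{2m}{m}\binom{3m}{m}e^{m+1}.
\end{equation}
We put
$$\tau_c=\frac1{4\sqrt3\,\pi},\qquad\zeta=1-\tau/\tau_c,\qquad L=\log(1/\zeta).$$
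A \emph{$\Delta$-domain} is a set $\{|\tau|<\tau_c+\epsilon,\ \tau\neq\tau_c,\ |\arg(\tau-\tau_c)|>\alpha\}$ with $\epsilon>0$ and $0<\alpha<\pi/2$. It is star-shaped about $0$. We shrink $\Delta$-domains without notice.

\begin{thm}[{\cite{BE}, relying on \cite{BCo}}]\label{thm:BE}
One has $R=\tau-3\tau^2-3\tau^2\sum_na_{0,1}(n)\tau^n$. This series is analytic in a $\Delta$-domain, in which $\frac1{27}-R\sim\zeta/(6L)$ as $\tau\to\tau_c$. Theorem~\ref{thm:main} holds for $g=0$.
\end{thm}

We also use the standard rules of singularity analysis \cite[Chapter VI]{FS}. Suppose that $f$ is analytic in a $\Delta$-domain and $f\sim C\zeta^{-a}L^b$ with $a>0$. Then
\begin{equation}\label{eq:rules}
f'\sim\frac{af}{\tau_c\zeta},\qquad
\int_0^\tau f\sim\frac{\tau_c\zeta f}{a-1}\ \ (\text{if }a>1),\qquad
[\tau^m]f\sim\frac{C\,m^{a-1}(\log m)^b}{\Gamma(a)\,\tau_c^m}.
\end{equation}

\section{Ice maps as traces of an operator.}\label{sec:traces}

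Let $w(x)=e^{-x+tx^2/2}$. We define an operator $T$ on $\QQ[x][[t]]$ by
$$(Tf)(y)=\int_0^\infty e^{txy}f(x)\,w(x)\,dx,$$
where the integral is computed separately for each power of $t$. The coefficient of $y^a$ in $Tf$ is divisible by $t^a$. So $T$ has finite rank modulo any power of $t$, and the traces of the exterior powers of $T^k$ are well defined.

\begin{prop}\label{prop:trace}
For all positive integers $k$ and $u$,
$$Z_k(t,u)=\prod_{j=0}^{u-1}(j!\,t^j)^{-k}\cdot\Tr{\textstyle\bigwedge^u}(T^k).$$
\end{prop}

\begin{proof}
Let $(M_i)_{i\in\ZZ/k\ZZ}$ be independent $u\times u$ matrices with independent standard complex Gaussian entries. Around a vertex of an ice map, either the two ingoing half-edges are adjacent and the heights are $(i-1,i,i+1,i)$, or the directions alternate and the heights are $(i,i+1,i,i+1)$. The second pattern has a rotational symmetry of order two. Wick's formula (see \cite[Chapter 3]{LZ}) therefore gives, as a formal series in $t$,
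$$Z_k=\EE\exp\Big(t\sum_i\Big[\Tr(M_{i-1}^*M_{i-1}M_iM_i^*)+\half\Tr\big((M_iM_i^*)^2\big)\Big]\Big).$$
Write $M_i=U_iD_i^{1/2}V_i^*$, where the $U_i,V_i$ are Haar unitary, the $D_i$ are diagonal, and all are independent. The entries $x_1,\ldots,x_u>0$ of $D_i$ have density $\Delta(x)^2e^{-\sum x_a}/(u!\prod_{j<u}j!^2)$, where $\Delta(x)$ is the Vandermonde determinant. The first trace equals $\Tr(D_{i-1}W_iD_iW_i^*)$, and the matrices $W_i=V_{i-1}^*U_i$ are independent and Haar distributed. The Harish-Chandra--Itzykson--Zuber formula \cite{IZ} reads
$$\EE\,e^{t\Tr(\operatorname{diag}(x)W\operatorname{diag}(y)W^*)}=\prod_{j<u}\frac{j!}{t^j}\cdot\frac{\det(e^{tx_ay_b})}{\Delta(x)\Delta(y)}.$$
All Vandermonde determinants cancel, and we get
$$Z_k=\prod_{j<u}(j!\,t^j)^{-k}\cdot\frac1{u!^k}\int\prod_{i\in\ZZ/k\ZZ}\Big(\det\big(e^{tx^{(i-1)}_ax^{(i)}_b}\big)\prod_{a=1}^uw(x^{(i)}_a)\,dx^{(i)}_a\Big).$$
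By the Cauchy--Binet formula, the integral divided by $u!^k$ is $\Tr\bigwedge^u(T^k)$.
\end{proof}

We diagonalize $T$ by means of the differential operator
$$J=-\frac1w\,\partial_x\,xw\,\partial_x-tx,\qquad\text{that is,}\qquad Jx^j=jx^j-j^2x^{j-1}-t(j+1)x^{j+1}.$$

\begin{lemma}\label{lem:commute}
The operators $T$ and $J$ commute.
\end{lemma}

\begin{proof}
The operator $J$ is symmetric for the form $\int_0^\infty fgw\,dx$, since $xw$ vanishes at $0$. When it acts on the variable $x$ of the kernel, it gives
$$Je^{txy}=\big(txy-t^2xy(x+y)-t(x+y)\big)e^{txy}.$$
This expression is symmetric in $x$ and $y$, whence $TJ=JT$.
\end{proof}

At $t=0$ the operator $J$ has simple eigenvalues $0,1,2,\ldots$, and its eigenvectors are the monic Laguerre polynomials. Solving order by order in $t$ gives eigenvectors $f_j$ of $J$ that reduce to these polynomials at $t=0$, with eigenvalues equal to $j$ modulo $t$. The coefficient of $t^m$ in $f_j$ has degree at most $j+m$. The $f_j$ form a topological basis of $\QQ[x][[t]]$, and by Lemma~\ref{lem:commute} we have $Tf_j=\kappa_jf_j$ for some series $\kappa_j$. Consequently
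\begin{equation}\label{eq:subsets}
\Tr{\textstyle\bigwedge^u}(T^k)=\sum_{0\leq j_1<\cdots<j_u}(\kappa_{j_1}\cdots\kappa_{j_u})^k.
\end{equation}

\section{The exact formula.}\label{sec:formula}

This section gives the exact enumeration of ice maps. We proceed in two steps: we first treat all genera together, and then separate them.

\titre{Step 1: A sum over partitions.}
Let $B(\nu)=t\nu^3$, and let $E=E(\nu)\in\QQ[\nu][[t]]$ be the unique solution, equal to $\nu$ modulo $t$, of
\begin{equation}\label{eq:cf}
E-\nu=\cfrac{B(\nu)}{E-\nu+1-\cfrac{B(\nu-1)}{E-\nu+2-\cdots}}+\cfrac{B(\nu+1)}{E-\nu-1-\cfrac{B(\nu+2)}{E-\nu-2-\cdots}}\ .
\end{equation}
It starts with $E(\nu)=\nu-(3\nu^2+3\nu+1)t+\cdots$. We define $\ell(\nu)\in t\,\QQ[\nu][[t]]$ by
\begin{equation}\label{eq:ell}
t\,\partial_t\ell(\nu)=\frac{1-\partial_\nu E(\nu)}{6t}-\nu-\frac12,
\end{equation}
and we put $\varrho(\nu)=t\nu\,e^{\ell(\nu)-\ell(\nu-1)}$.

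\begin{prop}\label{prop:eigen}
For all $j\geq0$, one has $Jf_j=E(j)f_j$ and $\kappa_j=j!\,t^je^{\ell(j)}$.
\end{prop}

The proof is given in Section~\ref{sec:proofs}. In the next statement, a sum of a polynomial in $j$ over $0\leq j<u$ is regarded as a polynomial in $u$.

\begin{thm}\label{thm:partitions}
For every positive integer $k$, the following holds in $\QQ[u][[t]]$:
$$Z_k(t,u)=\exp\Big(k\sum_{j=0}^{u-1}\ell(j)\Big)\sum_{\lambda}\ \prod_{\square\in\lambda}\varrho\big(u+c(\square)\big)^k,$$
where the sum is over all partitions.
\end{thm}

\begin{proof}
It is enough to treat positive integers $u$. The index sets in \eqref{eq:subsets} are the sets $\{\lambda_i+u-i:1\leq i\leq u\}$, where $\lambda$ has at most $u$ rows. Since $\kappa_j/\kappa_{j-1}=\varrho(j)$, the term of $\lambda$ is the term of the empty partition multiplied by $\prod_\square\varrho(u+c(\square))^k$. A partition with more than $u$ rows contributes nothing to the stated sum, because $\varrho(0)=0$. The result now follows from Propositions~\ref{prop:trace} and~\ref{prop:eigen}.
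\end{proof}

\titre{Step 2: Separating the genera.}
Let $X$ and $e$ be variables, and put
$$\theta=X\partial_X,\qquad Q=X\Big(\frac{X(1-X)^2}{4}-e\Big).$$
The Riccati equation
\begin{equation}\label{eq:riccati}
S^2+t\,\theta S=Q
\end{equation}
has a unique solution $S=\sum_mt^mS_m$ with $S_0=-\frac X2\sqrt{(1-X)^2-4e/X}$, the square root being expanded in powers of $X$ and $e/X$. By induction $S_m\in X^{1-m}\QQ[[X,e/X]]$. We define
$$A_h(e)=[X^0]S_{2h}.$$
Expanding the square root shows that this agrees with \eqref{eq:A0} for $h=0$. Let $\sum_ht^{2h}R_h(\tau)$ be the compositional inverse of $\sum_ht^{2h}A_h(e)$, so that $R_0=R$.

\begin{prop}\label{prop:wkb}
One has $t\big(E(\nu)+\half\big)=\sum_{h\geq0}t^{2h}R_h\big(t(\nu+\half)\big)$.
\end{prop}

This is also proved in Section~\ref{sec:proofs}. Together with \eqref{eq:ell} it gives
\begin{equation}\label{eq:ellh}
\ell(\nu)=\sum_{h\geq0}t^{2h-1}\ell_h\big(t(\nu+\half)\big),
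\end{equation}
where the power series $\ell_h(\tau)$ are determined by $\ell_0=O(\tau^2)$ and
\begin{equation}\label{eq:odeell}
\tau\ell_0''=-\frac{R''}{6}-1,\qquad\big(\tau^{2h-1}\ell_h\big)'=-\frac{\tau^{2h-2}R_h'}{6}\quad(h\geq1).
\end{equation}
Finally, with $s(\tau)=\tau\log\tau-\tau$, we put
$$\varphi_h=\ell_h+\beta_h\,s^{(2h)},\qquad q=e^{\varphi_0'}=\tau e^{\ell_0'}=\tau+12\tau^2+177\tau^3+\cdots.$$
A derivative of order $-1$ means an antiderivative.

\begin{thm}\label{thm:genus}
For all $g\geq0$,
\begin{equation}\label{eq:Ginf}
G_{g,\infty}=\sum_{h+j=g}\beta_j\Big[\ell_h^{(2j-1)}\Big]_0^\tau.
\end{equation}
For finite $k$ one has $G_{0,k}=G_{0,\infty}$,
\begin{equation}\label{eq:G1}
G_{1,k}=G_{1,\infty}-\frac1k\sum_{m\geq1}\log(1-q^{km}),
\end{equation}
and, for $g\geq2$,
\begin{equation}\label{eq:Gg}
G_{g,k}=G_{g,\infty}+\sum_{s\geq1}\frac{k^{s-1}}{s!}\sum_{(h_i,r_i)_{1\leq i\leq s}}\langle p_{r_1}|\cdots|p_{r_s}\rangle_{q^k}\prod_{i=1}^s\frac{\varphi_{h_i}^{(r_i)}}{r_i!}.
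\end{equation}
The last sum is over $h_i\geq0$ and $r_i\geq1$ such that $2h_i+r_i\geq2$ for all $i$ and $\sum_i(2h_i+r_i-1)=2g-2$. In particular \eqref{eq:Gg} has finitely many terms.
\end{thm}

\begin{proof}
The sum over partitions in Theorem~\ref{thm:partitions} is $1+O(t^k)$. Letting $k\to\infty$, we get $\sum_gt^{2g-2}G_{g,\infty}(\tau)=\sum_{j<u}\ell(j)$. For a polynomial $f$, the Euler--Maclaurin formula reads $\sum_{j<u}f(j+\half)=\sum_j\beta_j[f^{(2j-1)}]_0^u$. With \eqref{eq:ellh} this gives \eqref{eq:Ginf}.

Next we work with formal series in $\tau$ and $t/\tau=1/u$. Let $D=t\partial_\tau$. We have $\sum_h\beta_hD^{2h}=\frac{D/2}{\sinh(D/2)}$ and $s'=\log\tau$, hence
$$\log(\tau+tc)=\sum_ht^{2h-1}\beta_h\Big[s^{(2h)}\big(\tau+t(c+\half)\big)-s^{(2h)}\big(\tau+t(c-\half)\big)\Big].$$
Adding $\ell(u+c)-\ell(u+c-1)$ and using \eqref{eq:ellh}, we obtain
$$\log\varrho(u+c)=\sum_ht^{2h-1}\Big[\varphi_h\big(\tau+t(c+\half)\big)-\varphi_h\big(\tau+t(c-\half)\big)\Big].$$
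We apply Taylor's formula and sum over the boxes of $\lambda$. The term $(h,r)=(0,1)$ is $|\lambda|\log q$, so
$$\prod_{\square\in\lambda}\varrho\big(u+c(\square)\big)^k=q^{k|\lambda|}\exp\Big(k\sum_{r\geq1,\ 2h+r\geq2}t^{2h+r-1}\frac{\varphi_h^{(r)}(\tau)}{r!}\,p_r(\lambda)\Big).$$
The logarithm of the sum over $\lambda$ is $-\sum_m\log(1-q^{km})$ plus the cumulant expansion of this exponential. Dividing by $k$ and extracting the coefficient of $t^{2g-2}$ at fixed $\tau$ gives the remaining formulas.
\end{proof}

The last result of this section describes the singularity of these ingredients. Its proof occupies Section~\ref{sec:sing}. We put
$$\mu=\tfrac1{27}-R(\tau),\qquad K=1/R'(\tau).$$

\begin{prop}\label{prop:sing}
The series $q$ and $\ell_h$ are analytic in a $\Delta$-domain, in which $|q|<1$. As $\tau\to\tau_c$ in this domain,
$$K\sim\frac{\sqrt3}{2\pi}L,\qquad\mu K\sim\tau_c\zeta,\qquad-\log q\sim\frac{2\pi}{\sqrt3\,K}.$$
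Moreover, for $h\geq0$ and $r\geq-1$ such that $2h+r\geq2$,
\begin{equation}\label{eq:phiasym}
\varphi_h^{(r)}\sim\ell_h^{(r)}\sim\frac{b_h}{3^h}\,\frac{(2h+r-2)!}{\mu^{2h+r-1}K^{r+1}}.
\end{equation}
\end{prop}

\section{Enumerative corollaries}\label{sec:cor}

We now derive the results announced in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $g=0$ is Theorem~\ref{thm:BE}. By Theorem~\ref{thm:genus} and Proposition~\ref{prop:sing}, each $G_{g,k}$ is analytic in a $\Delta$-domain. (The $\varphi_h^{(r)}$ have poles at $0$, but $G_{g,k}$ is a power series.) For finite $k$, write $q^k=e^{-\eta}$. As $\tau\to\tau_c$ we have
$$2\pi/\eta\sim\sqrt3\,K/k,$$
so $\eta\to0$ and $\arg\eta\to0$, and Theorem~\ref{thm:EO} applies.

Suppose that $g\geq2$. By \eqref{eq:phiasym}, the term of index $j$ in \eqref{eq:Ginf} has order $\mu^{2-2g}K^{-2j}$. Hence
$$G_{g,\infty}\sim(2g-3)!\,3^{-g}b_g\,\mu^{2-2g}.$$
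In \eqref{eq:Gg}, a term with $s$ factors is at most of order
$$K^{1+\sum r_i}\prod_{i=1}^s\mu^{1-2h_i-r_i}K^{-1-r_i}=\mu^{2-2g}K^{1-s},$$
so only the terms with $s=1$ matter. They have $r=2j-1$ and $h=g-j$ with $1\leq j\leq g$, and such a term is equivalent to
$$b_j\Big(\frac{\sqrt3K}{k}\Big)^{2j}\cdot\frac{b_h}{3^h}\,\frac{(2g-3)!}{\mu^{2g-2}K^{2j}}=(2g-3)!\,3^{-g}\,b_hb_j\Big(\frac3k\Big)^{2j}\mu^{2-2g}.$$
Adding up, and using $\mu\sim\zeta/(6L)$, we find for all $k\leq\infty$
$$G_{g,k}\sim(2g-3)!\,3^{-g}\gamma_g(k)\,(6L/\zeta)^{2g-2}.$$
We extract the coefficient of $\tau^{n+2-2g}$ by \eqref{eq:rules} and multiply by $2n$. This gives the theorem, since $2\cdot3^{-g}6^{2g-2}=12^g/18$.

For $g=1$, differentiating \eqref{eq:Ginf} and \eqref{eq:G1} gives
$$G_{1,k}'=\ell_1+\beta_1\ell_0''+\varphi_0''\,\langle p_1\rangle_{q^k},$$
where the last term is absent if $k=\infty$. The middle term is $O(\mu^{-1}K^{-3})$, which is negligible. Therefore
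$$G_{1,k}'\sim\frac{b_1}{3\mu K}+\frac{3b_1}{k^2\mu K}\sim\frac{\gamma_1(k)}{3\tau_c\zeta}.$$
Since $[\tau^{n-1}]G_{1,k}'=a_{1,k}(n)/2$, we get $a_{1,k}(n)\sim\frac23\gamma_1(k)\tau_c^{-n}$, as claimed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:three}]
Here a quadrangulation is any map whose faces have degree 4, and it is rooted at a directed edge. Colour its vertices properly with $\ZZ/3\ZZ$. Around each face we see four increments $\pm1$ whose sum is $0$ modulo $3$, hence two increments of each sign. Thus 3-coloured quadrangulations are dual to ice maps with a height function modulo 3. Those whose root goes from colour $0$ to colour $1$ are counted by $a_{g,3}(n)$, and so the total is $6a_{g,3}(n)$. Finally,
$$\Big(\frac{x/2}{\sin(x/2)}\Big)^2=1+\sum_{g\geq1}\frac{(2g-1)|B_{2g}|}{(2g)!}x^{2g},$$
which gives $(2g-3)!\,\gamma_g(3)=\frac{|B_{2g}|}{2g(2g-2)}=|\chi(\mathcal M_g)|$.
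\end{proof}

Since the growth in Theorem~\ref{thm:main} does not depend on $k$, we also obtain limit probabilities.

\begin{cor}
The probability that a uniform rooted ice map of genus $g$ with $n$ vertices has holonomy divisible by $k$ tends to $\gamma_g(k)/\gamma_g(1)$. On the torus this limit is $(1+9/k^2)/10$. In particular, a large toroidal ice map has a global height function with probability tending to $1/10$.
\end{cor}

\titre{Remark (small cases).}
Theorem~\ref{thm:partitions} is effective. The numbers $a_{g,1}(n)$ for $n=1,2,3$ are $4,35,402$ in genus $0$, then $2,55,1326$ in genus $1$, and $0,0,270$ in genus $2$. Their sums $6,90,1998$ can be checked independently: they are the first coefficients of $2t\,\partial_t\log Z_1(t,1)$, where $Z_1(t,1)=\sum_n(3t/2)^n(2n)!/n!$.

\section{Proofs.}\label{sec:proofs}

This section contains the proofs of Propositions~\ref{prop:eigen}, \ref{prop:wkb} and~\ref{prop:sing}.

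\subsection{The eigenvalues.}

\begin{proof}[Proof of Proposition~\ref{prop:eigen}]
For an operator $O$, let $\langle O\rangle$ be the coefficient of $f_j$ in $Of_j$. If an operator is diagonal in the basis $(f_i)$ and is varied, then the first-order variation of its $j$th eigenvalue is $\langle\cdot\rangle$ applied to the variation of the operator. We use this twice.

The matrix of $J$ in the monomial basis is tridiagonal. Its diagonal entries are $0,1,2,\ldots$, and the product of the two entries linking $x^{i-1}$ and $x^i$ is $ti^3=B(i)$. Eliminating from the eigenvector equation all coordinates but that of $x^j$ gives \eqref{eq:cf} at $\nu=j$. The first fraction terminates because $B(0)=0$. Hence the eigenvalue is $E(j)$.

Let $E(\nu;\alpha_1,\alpha_2,\alpha_3)$ be the solution of \eqref{eq:cf} for $B(\nu)=t(\nu+\alpha_1)(\nu+\alpha_2)(\nu+\alpha_3)$. It is symmetric in the $\alpha_i$, and $E(\nu+\alpha)=\alpha+E(\nu;\alpha,\alpha,\alpha)$. By the same elimination, $E(j;\alpha,0,0)$ is the $j$th eigenvalue of $J-\alpha tx$. Differentiating at $\alpha=0$, we get
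\begin{equation}\label{eq:HF}
\partial_\nu E(j)=1-3t\langle x\rangle.
\end{equation}

Let $N=x\partial_x$. Differentiating the kernel of $T$ gives $t\partial_tT=NT+\frac t2Tx^2$. Integrating $\partial_x(xe^{txy}fw)$ over $[0,\infty)$ gives $NT+T(1+N-x+tx^2)=0$. Taking diagonal coefficients in these two identities, we find
$$t\,\partial_t\kappa_j=\kappa_j\big\langle N+\tfrac t2x^2\big\rangle=\kappa_j\,\frac{\langle x\rangle-1}{2}.$$
By \eqref{eq:HF} and \eqref{eq:ell}, the last fraction equals $j+t\partial_t\ell(j)$. So $\kappa_j$ is a constant multiple of $t^je^{\ell(j)}$.

To find the constant, extract the coefficient of $y^j$ in $Tf_j=\kappa_jf_j$. The monic Laguerre polynomial of degree $j$ has squared norm $j!^2$, so
$$\kappa_j\big(1+O(t)\big)=\frac{t^j}{j!}\int_0^\infty x^jf_jw\,dx=j!\,t^j\big(1+O(t)\big).\qedhere$$
\end{proof}

\subsection{The quantization rule.}

\begin{proof}[Proof of Proposition~\ref{prop:wkb}]
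Fix an integer $j\geq0$. Put $X=tx$ and $Y=1/x$, so that $t=XY$, and let $e=t(E(j)+\half)$. At fixed $t$ we have $\theta=x\partial_x$, and on $\QQ[[X,Y]]$ this derivation acts as $X\partial_X-Y\partial_Y$. The bound on the degrees in $f_j$ shows that $x^{-j}f_j$ belongs to $\QQ[[X,Y]]$, with constant term $1$. Let
$$\tilde S=t\,\frac{\theta f_j}{f_j}-\frac{X(1-X)}2=tj+t\,\theta\log(x^{-j}f_j)-\frac{X(1-X)}2.$$
The equation $Jf_j=E(j)f_j$ can be written
$$t^2\theta^2f_j-tX(1-X)\,\theta f_j+tX\big(X+E(j)\big)f_j=0,$$
and substituting shows that $\tilde S$ satisfies \eqref{eq:riccati}.

With this value of $e$, the series $S=\sum_mt^mS_m$ also makes sense in $\QQ[[X,Y]]$, because $t^mX^{1-m}=XY^m$ and $e/X=Y(E(j)+\half)$. Both $S/X$ and $\tilde S/X$ are power series with constant term $-\half$. The difference $d=S-\tilde S$ satisfies
$$Y\theta d+\frac{S+\tilde S}{X}\,d=0.$$
Looking at the terms of lowest total degree shows that $d=0$.

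Call \emph{diagonal} of a series the sum of its terms in $X^aY^a=t^a$. The diagonal of a series of the form $\theta f$ vanishes, so the diagonal of $\tilde S$ is $tj$. Write $S=S_++S_-$, where $S_+$ gathers the terms $t^mS_m$ with $m$ even. The diagonal of $S_+$ is $\sum_ht^{2h}A_h(e)$. The odd part of \eqref{eq:riccati} is $2S_+S_-+t\theta S_+=0$. Hence $S_-=-\frac t2-\frac t2\theta\log(-2S_+/X)$, whose diagonal is $-t/2$. We conclude that
$$\sum_{h\geq0}t^{2h}A_h\Big(t\big(E(j)+\half\big)\Big)=t(j+\half).$$
The coefficients of both sides are polynomials in $j$, so the identity holds for an indeterminate $\nu$. Inverting it proves the proposition.
\end{proof}

\subsection{The singularities.}\label{sec:sing}

We first study the functions $A_h(e)$. Near $e=1/27$ they are governed by a model integral, which is classical (see \cite{Ta}). We include its computation.

\begin{lemma}\label{lem:weber}
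Let $\mu\in\CC\setminus(-\infty,0]$. Let $W=\sum_m\epsilon^mW_m(v)$ be the solution of $W^2+\epsilon\,\partial_vW=\mu+v^2$ with $W_0=\sqrt{\mu+v^2}$. For $h\geq1$,
$$\int_{-\infty}^{\infty}W_{2h}\,dv=-2^{2h-1}\beta_h\,(2h-2)!\,\mu^{1-2h}.$$
\end{lemma}

\begin{proof}
We may assume that $\mu>0$. If $\epsilon^2\psi''=(\mu+v^2)\psi$, then $\epsilon\psi'+v\psi$ satisfies the same equation with $\mu+2\epsilon$ in place of $\mu$. For logarithmic derivatives this gives the identity of formal series
$$W(v;\mu+2\epsilon)=W(v;\mu)+\epsilon\,\partial_v\log\big(W(v;\mu)+v\big).$$
We have $W_1=-v/(2(\mu+v^2))$ and $W_m=O(|v|^{1-2m})$. Hence $\log(W+v)$ is $\log(2v)+o(1)$ as $v\to+\infty$, and is $\log\frac{\mu+\epsilon}{2|v|}+o(1)$ as $v\to-\infty$. These estimates hold for each coefficient in $\epsilon$ and can be differentiated in $\mu$.

It follows that $I(\mu)=\int\partial_\mu^2W\,dv$ satisfies $I(\mu+\epsilon)-I(\mu-\epsilon)=\epsilon/\mu^2$. By homogeneity, the coefficient of $\epsilon^m$ in $I$ is a multiple of $\mu^{-1-m}$. Therefore
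$$I=-\frac12\,\frac{\epsilon\partial_\mu}{\sinh(\epsilon\partial_\mu)}\,\frac1\mu=-\frac12\sum_{h\geq0}\beta_h(2\epsilon)^{2h}(2h)!\,\mu^{-1-2h}.$$
Since $\int W_{2h}\,dv$ is a multiple of $\mu^{1-2h}$, the lemma follows.
\end{proof}

The function $F=A_0'$ is the hypergeometric function ${}_2F_1(\frac13,\frac23;1;27e)$. We recall its classical properties. Both $F$ and $\tilde F(e)=F(\frac1{27}-e)$ solve the equation $(e(1-27e)y')'=6y$. Moreover $\tilde F+\frac{\sqrt3}{2\pi}F\log e$ is analytic at $e=0$ and vanishes there. Integrating the equation, and computing the Wronskian at $0$, gives
\begin{equation}\label{eq:hyper}
6A_0=e(1-27e)F',\qquad\tilde F'F-\tilde FF'=-\frac{\sqrt3}{2\pi}\,\frac1{e(1-27e)}.
\end{equation}

\begin{lemma}\label{lem:A}
Each $A_h$ continues analytically along every path of $\CC\setminus\{0,\frac1{27}\}$ starting near $0$. Consider the branch obtained along $(0,\frac1{27})$, and let $\mu=\frac1{27}-e$ tend to $0$ in a sector $|\arg\mu|\leq\pi-\delta$. Then $F\sim\frac{\sqrt3}{2\pi}\log\frac1\mu$, and for $h,r\geq0$ with $2h+r\geq2$,
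$$A_h^{(r)}(e)\sim\frac{\sqrt3}{2\pi}\,\frac{b_h}{3^h}\,\frac{(2h+r-2)!}{\mu^{2h+r-1}}.$$
\end{lemma}

\begin{proof}
For $h=0$ this follows from the properties just recalled. For $h\geq1$ it is enough to treat $r=0$, by Cauchy's formula.

By induction, $S_m$ is a linear combination of expressions
\begin{equation}\label{eq:shape}
S_0^{1-m}\prod_i\frac{\theta^{r_i}Q}{Q},\qquad r_i\geq1,\quad\sum_ir_i=m.
\end{equation}
For small $e$, we have $A_h=\frac1{2\pi i}\oint S_{2h}\,\frac{dX}X$ on the circle $|X|=\frac13$. This circle encloses two roots of $Q$, namely $0$ and a root close to $4e$. The four roots of $Q$ are distinct whenever $e\notin\{0,\frac1{27}\}$, so the contour can be deformed along any path avoiding these two values. This proves the first claim.

For $0<e<\frac1{27}$ no root crosses the circle, and $S_0<0$ at $X=\frac13$. Writing $X=\frac13\exp(i\phi)$, we have $\theta=-i\partial_\phi$ and
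$$Q=X\Big(\mu-\tfrac14\big(X-\tfrac13\big)^2\big(\tfrac43-X\big)\Big)=\frac13\Big(\mu+\frac{\phi^2}{36}\Big)+O\big(|\phi|\rho^2\big),$$
where $\rho^2=|\mu|+\phi^2$. For small $\mu$ in the sector and all $\phi\in[-\pi,\pi]$, we thus have $|Q|\geq c\rho^2$ for some $c>0$. Also $\theta Q=O(\rho)$, and the higher derivatives of $Q$ are bounded. In particular the circle remains a valid contour, and \eqref{eq:shape} gives $S_m=O(\rho^{1-2m})$.

Now rescale $\phi$ by $|\mu|^{1/2}$ in $A_h=\frac1{2\pi}\int_{-\pi}^\pi S_{2h}\,d\phi$. By dominated convergence, we make an error $o(|\mu|^{1-2h})$ if we replace $Q$ by $\frac13(\mu+\phi^2/36)$ and integrate over the real line. The substitutions $\phi=6v$ and $S=-W/\sqrt3$ turn \eqref{eq:riccati} into the equation of Lemma~\ref{lem:weber}, with $\epsilon=it/(2\sqrt3)$. Hence
$$A_h\sim-\frac{6}{2\pi\sqrt3}\Big(\frac{-1}{12}\Big)^h\int_{-\infty}^\infty W_{2h}\,dv=\frac{\sqrt3}{2\pi}\,\frac{b_h}{3^h}\,\frac{(2h-2)!}{\mu^{2h-1}}.\qedhere$$
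\end{proof}

We now substitute $e=R(\tau)$. The two meanings of $\mu$ then agree, and $K=F(R)$.

\begin{proof}[Proof of Proposition~\ref{prop:sing}]
By Theorem~\ref{thm:BE}, when $\tau\to\tau_c$ in a $\Delta$-domain, $\mu$ tends to $0$ in a sector as in Lemma~\ref{lem:A}. Hence $K\sim\frac{\sqrt3}{2\pi}L$ and $\mu K\sim\frac{\sqrt3}{12\pi}\zeta=\tau_c\zeta$.

\emph{The series $R$.} The coefficients of $\tau^m$ in $R$ are non-positive for $m\geq2$, and $R'\to0$ at $\tau_c$. For $|\tau|\leq\tau_c$ and $\tau\neq\tau_c$, comparing $R'(\tau)$ with $R'(\tau_c)$ term by term gives
$$\operatorname{Re}R'(\tau)\geq6(\tau_c-\operatorname{Re}\tau)>0.$$
Integrating along segments, we see that $R$ is injective on the closed disc. So, on this disc, it takes the values $0$ and $\frac1{27}$ only at $0$ and $\tau_c$. By continuity and the estimates near $\tau_c$, there is a $\Delta$-domain in which $R'\neq0$, $R\neq\frac1{27}$, and $R\neq0$ except at $0$.

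By Lemma~\ref{lem:A} and continuation along rays, the functions $A_h^{(r)}(R)$ are analytic in this domain. Near $\tau_c$ they are given by the branch studied in that lemma.

\emph{The series $R_h$.} For $h\geq1$, the coefficient of $t^{2h}$ in the identity defining the $R_h$ is
\begin{equation}\label{eq:inverse}
KR_h=-A_h(R)-\sum\frac{A_{h_0}^{(s)}(R)}{s!}\,R_{h_1}\cdots R_{h_s}.
\end{equation}
The sum is over $s\geq1$, $h_0\geq0$ and $h_1,\ldots,h_s\geq1$, with $h_0+\cdots+h_s=h$ and $(h_0,s)\neq(0,1)$. By induction on $h$, the function $R_h$ is analytic in a $\Delta$-domain and is $O(\mu^{1-2h}K^{-1})$, because each term of the sum is $O(\mu^{1-2h}K^{-s})$. Thus $R_h\sim-A_h(R)/K$.

\emph{The series $\ell_h$.} They are analytic in a $\Delta$-domain by \eqref{eq:odeell}. For $h\geq1$, the rules \eqref{eq:rules} applied to \eqref{eq:odeell} give $\ell_h\sim-R_h/(6\tau_c)$. Since $1/(6\tau_c)=2\pi/\sqrt3$, we get
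$$\ell_h\sim\frac{b_h}{3^h}\,\frac{(2h-2)!}{\mu^{2h-1}K}.$$
For $h=0$, we have $R''=-F'(R)/K^3$, hence
\begin{equation}\label{eq:phi0}
\varphi_0''=-\frac{R''}{6\tau}=\frac{F'(R)}{6\tau K^3}\sim\frac1{\mu K^3}.
\end{equation}
The differences $\varphi_h-\ell_h$ are analytic at $\tau_c$. The other cases of \eqref{eq:phiasym} follow from these two by \eqref{eq:rules}, since $\tau_c\zeta\sim\mu K$.

\emph{The series $q$.} We claim that
\begin{equation}\label{eq:nome}
-\log q=\frac{2\pi}{\sqrt3}\,\frac{\tilde F(R)}{F(R)}.
\end{equation}
Indeed, by \eqref{eq:phi0} and \eqref{eq:hyper}, both sides have derivative $-1/(R(1-27R)K^3)$ with respect to $\tau$, and both are $-\log\tau+o(1)$ at $0$. As $\tau\to\tau_c$ we have $\tilde F(R)\to1$, so $-\log q\sim2\pi/(\sqrt3K)$. In particular $q\to1$, and $|q|<1$ near $\tau_c$ in the $\Delta$-domain.

By \eqref{eq:odeell}, the coefficients of $q=\tau e^{\ell_0'}$ are non-negative, and the first two are positive. So $|q|<1$ for $|\tau|\leq\tau_c$ and $\tau\neq\tau_c$. By continuity, $|q|<1$ in a $\Delta$-domain.
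\end{proof}

\section{Duality.}\label{sec:duality}

The two factors of \eqref{eq:gamma} have different origins in the proof. The first comes from the merging of two roots of $Q$ (Lemma~\ref{lem:A}), and the second from the statistics of large random partitions (Theorem~\ref{thm:EO}). Nevertheless they can be exchanged, which gives
$$\gamma_g(9/k)=(k/3)^{2g}\,\gamma_g(k).$$
This is the symmetry known in string theory as T-duality, and its fixed point $k=3$ is the case of Corollary~\ref{cor:three}. For the pair $\{1,9\}$ it has a concrete meaning.

\begin{cor}
For every $g\geq0$, the proportion of rooted ice maps of genus $g$ whose holonomy is divisible by $9$ tends to $9^{-g}$ as the size goes to infinity.
\end{cor}

Our proofs are not bijective, and we do not know a direct reason for this corollary, nor a geometric link between 3-colourings and $\chi(\mathcal M_g)$. We also do not treat the general six-vertex model. Proposition~\ref{prop:trace} remains valid if alternating vertices get a weight $\omega$, with $w(x)=e^{-x+\omega tx^2/2}$, but Lemma~\ref{lem:commute} uses $\omega=1$.

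\end{document}
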